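\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*),font=\normalfont}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[A short proof for $d$-polytopes with $2d+1$ vertices]{A short proof of the lower bound theorem for $d$-polytopes with $2d+1$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pineda-Villavicencio and Yost described the $d$-polytopes with $2d+1$ vertices that have the fewest $k$-faces, for $1\le k\le d-2$. We give a short elementary proof of their theorem, including the description of the minimisers. A single count, made with two facets that leave out as many vertices as possible, covers all $k$ and all $d\ge4$ at once.
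\end{abstract}

\maketitle

\section{Introduction}

How few faces can a polytope have, once its dimension and its number of vertices are prescribed? For general polytopes the answer is known only when the vertices are few, and the proofs lengthen considerably as soon as their number exceeds twice the dimension. Our purpose is to show that the first case beyond this threshold has a short proof.

We write $f_k(P)$ for the number of $k$-dimensional faces, or \textit{$k$-faces}, of a $d$-dimensional polytope, or \textit{$d$-polytope}, $P$, and we put $f(P)=(f_0(P),\ldots,f_{d-1}(P))$. Each vertex of $P$ lies in at least $d$ edges; it is \textit{simple} when the number is $d$, and \textit{nonsimple} when it is larger. Combinatorially equivalent polytopes are regarded as the same.

Barnette \cite{Bar71,Bar73} answered the question for simplicial polytopes. For arbitrary $d$-polytopes with $d+s\le 2d$ vertices, Gr\"unbaum \cite[Sec.~10.2]{Gru03} proposed the bound
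\begin{equation}\label{eq:grunbaum}
f_k(P)\ge\binom{d+1}{k+1}+\binom{d}{k+1}-\binom{d+1-s}{k+1}.
\end{equation}
Pineda-Villavicencio, Ugon and Yost \cite{PUY19} confirmed it for some values of $k$, and Xue \cite{Xue21} for all of them.

With $2d+1$ vertices, three kinds of minimisers occur. The \textit{pentasm} $Pm(d)$ of \cite{PUY19} is the result of cutting off one simple vertex from a $(d-2)$-fold pyramid over a quadrilateral. Next come the multifold pyramids over $\Delta(r,s)$, the product of an $r$-simplex and an $s$-simplex. Lastly, there is the 3-polytope
\[\Sigma(3)=\{(x,y,z): 0\le x\le1,\ 0\le y\le 1,\ 0\le z\le x+y\}.\]
The theorem that we reprove is the following.

\begin{theorem}[Pineda-Villavicencio and Yost \cite{PY22}]\label{thm:PY}
Let $d\ge3$ and $1\le k\le d-2$, and let $P$ range over the $d$-polytopes with $2d+1$ vertices.
\begin{enumerate}
\item For $d=3$, both $Pm(3)$ and $\Sigma(3)$ have $f(P)=(7,11,6)$, and every other $P$ has $f_1(P)>11$ and $f_2(P)>6$.
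\item For prime $d\ge4$, the only minimiser of $f_k(P)$ is $Pm(d)$.
\item For composite $d\ge4$, every minimiser of $f_k(P)$ is either $Pm(d)$ or a $(d-r-s)$-fold pyramid over $\Delta(r,s)$, with $d=rs$ and $r,s\ge2$.
\end{enumerate}
\end{theorem}

The proof in \cite{PY22} is an induction on $d$, with the dimensions up to five treated separately. It takes the case $k=1$ from \cite{PUY19} and settles $k=d-2$ by classifying certain Gale diagrams. It also calls on Barnette's theorem, the cases of equality in \eqref{eq:grunbaum}, and a construction of simple 4-polytopes with few facets. Xue \cite{Xue24} found the lower bound independently, in the wider setting of strongly regular normal pseudomanifolds. The later theorems for $2d+2$ vertices \cite{PTWY26} and for up to $3d-1$ vertices \cite{PW25} use the case of $2d+1$ vertices as an ingredient.

Our proof runs as follows. Suppose that $P$ has at least $d+3$ facets and no more $k$-faces than the pentasm, and choose two facets with as many vertices as possible outside their union. Counting faces shows that these vertices, if there are at least two, are simple and pairwise adjacent. Conversely, any set of pairwise adjacent simple vertices lies outside some two facets. Played against each other, these facts show that, for $d\ge4$, exactly $d$ vertices are left out, and $P$ can then be written down. The only induction is the short one behind \eqref{eq:grunbaum}, which we include. Apart from textbook facts, we quote only the classical list of $d$-polytopes with $d+2$ facets.

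The counting tools are Xue's. Section~\ref{sec:xue} is adapted from \cite{Xue21}, and Lemma~\ref{lem:clique} is close to her treatment of equality there. The gain from a nonsimple vertex is exploited in both \cite{PY22} and \cite{Xue24}, and the gain from a second facet appears in \cite[Prop.~3.5(iii)]{Xue24}. Bounding the number of nonsimple vertices by the sum of the degrees is the excess degree method of \cite{PUY18}. What we add is the extremal choice of the two facets, together with an analysis of equality that leads straight to the pentasm.

Section~\ref{sec:prelim} collects the background and a criterion for recognising pentasms. Section~\ref{sec:pairs} carries out the count for two facets, and Section~\ref{sec:main} deduces Theorem~\ref{thm:PY}.

\section{Preliminaries}\label{sec:prelim}

A face \textit{meets} a set of vertices if it contains one of them, and \textit{avoids} the set otherwise. A polytope counts as a face of itself. A \textit{simple clique} of a polytope is a set of pairwise adjacent vertices, all of them simple in that polytope. We use the following standard properties of a $d$-polytope $P$; see \cite[Chs.~2 and~3]{Zie95} and \cite[Ch.~3]{Gru03}.

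\begin{enumerate}[label=(P\arabic*)]
\item For $0\le j<d$, each $j$-face is an intersection of $d-j$ facets. Hence a nonempty face avoiding $m$ given vertices lies in a face of dimension at least $d-m$ that still avoids them: start from $P$ and discard the vertices one at a time, passing to a facet of the current face when necessary.
\item The $k$-faces containing a vertex $v$ correspond to the $(k-1)$-faces of its vertex figure, a $(d-1)$-polytope, and there are at least $\binom dk$ of them. No proper face contains all the edges at $v$. If $v$ is simple, then it lies in exactly $d$ facets: for each neighbour of $v$, one that avoids this neighbour and contains the others.
\item The graph of $P$ is connected, and so is the subgraph induced by the vertices outside a facet. (From each such vertex, a path moving ever further from the hyperplane of the facet leads to the face furthest from it.)
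\end{enumerate}

\subsection{Pentasms and polytopes with $d+2$ facets}

By Pascal's rule, a $(d-2)$-fold pyramid over a quadrilateral has $\binom{d+1}{k+1}+\binom{d-1}{k}$ faces of dimension $k$. Cutting off a simple vertex replaces it by a simplex facet whose vertices are all simple. So $Pm(d)$ has $2d+1$ vertices, $d+3$ facets and a simple clique of $d$ vertices, and
\begin{equation}\label{eq:pentasm}
f_k(Pm(d))=\binom{d+1}{k+1}+\binom{d}{k+1}+\binom{d-1}{k}\qquad(k\ge1).
\end{equation}

The next result is needed only in the last paragraph of the paper.

\begin{proposition}[{\cite[Sec.~6.1]{Gru03}, \cite[Sec.~3]{McM71}}]\label{prop:dplus2}
Every $d$-polytope with $d+2$ facets is a $(d-r-s)$-fold pyramid over $\Delta(r,s)$, for some $r,s\ge1$ with $r+s\le d$. Its number of vertices is then $d+1+rs$.
\end{proposition}

\subsection{Simple cliques}

\begin{lemma}\label{lem:clique}
Let $X$ be a simple clique of a $d$-polytope, with $|X|\ge2$. Then exactly $d+1$ facets meet $X$. Each of them avoids at most one vertex of $X$, and each vertex of $X$ is avoided by exactly one of them.
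\end{lemma}

\begin{proof}
By (P2), a facet containing a vertex of $X$ avoids at most one other. So, for any distinct $x,y\in X$, the facets meeting $X$ are the $d$ facets containing $x$ and the single facet that contains $y$ and avoids $x$.
\end{proof}

\begin{lemma}\label{lem:recognise}
Let $d\ge3$. A $d$-polytope $P$ with $2d+1$ vertices, $d+3$ facets and a simple clique $\{u_1,\ldots,u_d\}$ of $d$ vertices is a pentasm.
\end{lemma}

\begin{proof}
Represent each facet of $P\subset\R^d$ by an affine function that vanishes on it and is positive on the rest of $P$. By Lemma~\ref{lem:clique}, the facets meeting the clique give functions $h_0,h_1,\ldots,h_d$ such that $h_i(u_j)\ne0$ precisely when $i=j$. Evaluation at the $u_j$ shows that these functions are linearly independent, so they are a basis of the affine functions.

Expand in this basis the function of either of the two remaining facets. The coefficients of $h_1,\ldots,h_d$ are positive, because the facet avoids the clique. The coefficient of $h_0$ is then negative, because all the $h_i$ are positive in the relative interior of the facet. After scaling, the two functions are therefore
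\[\sum_{i=1}^d p_ih_i-h_0\quad\text{and}\quad\sum_{i=1}^d q_ih_i-h_0,\qquad\text{with all }p_i,q_i>0.\]
The sum $h=h_1+\cdots+h_d$ is positive on $P$, since at a zero of $h$ in $P$ we would have $h_0=0$ as well, and the whole basis would vanish. Thus $(h_1,\ldots,h_d,h_0)/h$ is a projective transformation taking $P$ onto
\[\bigl\{(x,t): x\in\conv\{e_1,\ldots,e_d\},\ 0\le t\le\min(p\cdot x,\,q\cdot x)\bigr\},\]
where $e_1,\ldots,e_d$ is the standard basis of $\R^d$.

This polytope has two vertices over each $e_i$. Its other vertices lie over the points where $(p-q)\cdot x$ changes sign along an edge $e_ie_j$, one for each pair $(i,j)$ with $p_i>q_i$ and $p_j<q_j$. There must be exactly one such pair, so after renumbering we have $p_1>q_1$, $p_2<q_2$, and $p_i=q_i$ for $i\ge3$. These relations determine which vertices lie in which facets. Hence only one combinatorial type satisfies the hypotheses, and the pentasm does satisfy them.
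\end{proof}

\subsection{Xue's estimates}\label{sec:xue}

We set $\binom jk=0$ for all integers $j<k$, negative ones included, and for $k,m\ge0$ we define
\[\sigma_k(d,m)=\sum_{i=0}^{m-1}\binom{d-i}{k}.\]
Two properties of these sums suffice. First,
\begin{equation}\label{eq:full}
\sigma_k(d,m)=\binom{d+1}{k+1}\qquad\text{if $m\ge d$ and $k\ge1$}.
\end{equation}
Secondly, since $\sigma_k(d,m+n)=\sigma_k(d,m)+\sigma_k(d-m,n)$, termwise comparison gives
\begin{equation}\label{eq:subadd}
\sigma_k(d,m)+\sigma_k(e,n)\ge\sigma_k(d,m+n)\qquad\text{if $e\ge d-m$}.
\end{equation}
This inequality is strict when $e=d$, $1\le k\le d$ and $m,n\ge1$, for then $\binom dk>\binom{d-m}k$.

\begin{lemma}[{\cite[Prop.~3.1]{Xue21}}]\label{lem:xue}
A set $X$ of $m$ vertices of a $d$-polytope $P$ is met by at least $\sigma_k(d,m)$ faces of dimension $k$.
\end{lemma}

\begin{proof}
List $X$ as $x_0,\ldots,x_{m-1}$. By (P1), there is a face $Q_i$ of dimension at least $d-i$ that contains $x_i$ and avoids $x_0,\ldots,x_{i-1}$; here $Q_0=P$. By (P2), at least $\binom{d-i}k$ of the $k$-faces of $Q_i$ contain $x_i$. No face is counted for two values of $i$.
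\end{proof}

For $s\le d$, the following inequality is \eqref{eq:grunbaum}. Xue's argument works for every $s$.

\begin{proposition}[{\cite[Thm.~3.2]{Xue21}}]\label{prop:xue}
If a $d$-polytope $P$ has $d+s$ vertices, then $f_k(P)\ge\binom d{k+1}+\sigma_k(d,s)$ for all $k\ge0$.
\end{proposition}

\begin{proof}
Use induction on $s$, the case $s=1$ being that of a simplex. Let $s\ge2$, and write a vertex as an intersection of $d$ facets. There are more than $d$ other vertices, so one of these facets, $F$, avoids $m\ge2$ vertices, and has $(d-1)+(s-m+1)$ of its own. The induction hypothesis for $F$ and Lemma~\ref{lem:xue} give
\begin{align*}
f_k(P)&\ge\binom{d-1}{k+1}+\sigma_k(d-1,s-m+1)+\sigma_k(d,m)\\
&=\binom d{k+1}+\sigma_k(d-2,s-m)+\sigma_k(d,m).
\end{align*}
Now apply \eqref{eq:subadd}.
\end{proof}

\begin{corollary}\label{cor:xue}
Let $P$ be a $d$-polytope and let $1\le k\le d-1$.
\begin{enumerate}
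\item The number of $k$-faces containing a nonsimple vertex is at least $\binom dk+\binom{d-2}{k-1}$, and so exceeds $\binom dk$.
\item If equality holds in Lemma~\ref{lem:xue}, then $X$ is a simple clique.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The vertex figure has at least $(d-1)+2$ vertices. By Proposition~\ref{prop:xue}, its number of $(k-1)$-faces is at least $\binom{d-1}k+\sigma_{k-1}(d-1,2)=\binom dk+\binom{d-2}{k-1}$.

(ii) Keep the notation from the proof of Lemma~\ref{lem:xue}. By (i), $x_0$ is simple. If $m\ge2$, take an edge at $x_1$ that is not in $Q_1$. Were it to avoid $x_0$, it would lie in a facet, and hence in a $k$-face, avoiding $x_0$. That $k$-face meets $X$ but was not counted. So $x_0$ and $x_1$ are adjacent. The ordering of $X$ was arbitrary, and the claim follows.
\end{proof}

\section{Pairs of facets}\label{sec:pairs}

Let $P$ be a $d$-polytope with at least $2d+1$ vertices. Given distinct facets $F$ and $G$, let $A$ be the set of vertices lying in neither, and $B$ the set of vertices lying in $G$ but not in $F$. Write
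\[a=|A|,\qquad b=|B|,\qquad f_0(F)=d-1+c.\]
Then $b,c\ge1$ and
\begin{equation}\label{eq:abc}
a+b+c=f_0(P)-d+1\ge d+2.
\end{equation}

\begin{proposition}\label{prop:pair}
Suppose that $f_k(P)\le f_k(Pm(d))$ for some $k$ with $1\le k\le d-2$. Suppose also that either $a\ge2$, or else $A$ consists of one nonsimple vertex and $b,c\ge2$. Then:
\begin{enumerate}
\item $B$ is a simple clique of $G$;
\item if $a\ge2$, then $A$ is a simple clique of $P$, and at most one of $a-2$, $b-1$, $c-1$ is nonzero;
\item if $a\le2$, then every edge avoiding $A$ lies in $F$ or in $G$;
\item no facet other than $F$ and $G$ avoids $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\alpha$ count the $k$-faces of $P$ that meet $A$, let $\beta$ count the $k$-faces of $G$ that meet $B$, and let $\rho$ count the $k$-faces of $P$ that avoid $A$ and lie in neither $F$ nor $G$. Then
\[f_k(P)=\alpha+\beta+f_k(F)+\rho.\]
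Lemma~\ref{lem:xue}, Corollary~\ref{cor:xue}(i) and Proposition~\ref{prop:xue} give
\begin{equation}\label{eq:three}
\begin{aligned}
\alpha&\ge\binom dk+\binom{d-1}k+\tau,\\
\beta&\ge\binom{d-1}k+\sigma_k(d-2,b-1),\\
f_k(F)&\ge\binom d{k+1}+\sigma_k(d-2,c-1),
\end{aligned}
\end{equation}
where $\tau=\sigma_k(d-2,a-2)$ if $a\ge2$, and $\tau=-\binom{d-2}k$ if $a=1$. We claim that
\begin{equation}\label{eq:key}
\tau+\sigma_k(d-2,b-1)+\sigma_k(d-2,c-1)\ge\binom{d-1}{k+1}.
\end{equation}
If $a\ge2$, the left side is at least $\sigma_k(d-2,a+b+c-4)$, by \eqref{eq:subadd}. If $a=1$, then, as $b,c\ge2$, it equals $\sigma_k(d-2,b-1)+\sigma_k(d-3,c-2)$ and is at least $\sigma_k(d-2,b+c-3)$, again by \eqref{eq:subadd}. Either way, \eqref{eq:abc} and \eqref{eq:full} yield \eqref{eq:key}.

Since $\binom dk+\binom{d-1}k+\binom{d-1}{k+1}=\binom{d+1}{k+1}$, adding these estimates and comparing with \eqref{eq:pentasm} shows that
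\[f_k(P)\ge f_k(Pm(d))+\rho.\]
So $\rho=0$, and equality holds throughout \eqref{eq:three} and \eqref{eq:key}. Parts (i) and (ii) now follow from Corollary~\ref{cor:xue}(ii), applied in $G$ and in $P$, and from the strict form of \eqref{eq:subadd}.

If $a\le2$, then by (P1) an edge avoiding $A$ lies in a face of dimension at least $d-2$, and hence in a $k$-face, that avoids $A$. As $\rho=0$, this proves (iii).

For (iv), suppose that a third facet $H$ avoids $A$. Choose a vertex of $H$ outside $F$ and, by (P2), an edge of $H$ at this vertex that is not in $G$. Any $k$-face of $H$ containing this edge contributes to $\rho$, a contradiction.
\end{proof}

\section{Main result}\label{sec:main}

We first dispose of dimension three, where there is an extra minimiser.

\begin{lemma}\label{lem:three}
A 3-polytope $P$ with seven vertices has $f_1(P)\ge11$ and $f_2(P)=f_1(P)-5$. Moreover, $f_1(P)=11$ if and only if $P$ is $Pm(3)$ or $\Sigma(3)$.
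\end{lemma}

\begin{proof}
The first sentence follows from $2f_1(P)\ge3\cdot7$ and Euler's relation. If $f_1(P)=11$, the dual polytope has six vertices, eleven edges and seven facets, so its facets are one quadrilateral $Q$ and six triangles. The two vertices $x,y$ outside $Q$ are adjacent, by (P3); let $xyu$ and $xyv$ be the triangles containing them both. Each of the other four triangles joins an edge of $Q$ to $x$ or to $y$. The triangles around a vertex form a cycle, so $x$ is joined to one of the two boundary paths of $Q$ from $u$ to $v$, and $y$ to the other. Thus there are at most two types, according as $u$ and $v$ are adjacent or opposite in $Q$. Both $Pm(3)$ and $\Sigma(3)$ have seven vertices and eleven edges, and only the former has a pentagonal facet.
\end{proof}

In higher dimensions it costs nothing to allow more than $2d+1$ vertices, as is done in \cite{Xue24}.

\begin{theorem}\label{thm:main}
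Let $d\ge4$, and let $P$ be a $d$-polytope with at least $2d+1$ vertices and at least $d+3$ facets. If $f_k(P)\le f_k(Pm(d))$ for some $k$ with $1\le k\le d-2$, then $P$ is a pentasm.
\end{theorem}

\begin{proof}
Let $\mu$ be the largest number of vertices outside the union of two distinct facets. A simple clique with two or more vertices meets only $d+1$ facets (Lemma~\ref{lem:clique}), so at least two facets avoid it. Therefore
\begin{equation}\label{eq:mu}
|X|\le\mu\quad\text{for every simple clique $X$ of $P$ with $|X|\ge2$.}
\end{equation}
We use the notation of Section~\ref{sec:pairs}, and show that only the last of the following three cases can occur.

\smallskip
\textit{Case $\mu\le1$.} Write any edge as an intersection of $d-1$ facets. There are at least $2d-1$ vertices off this edge, so one of these facets, $F$, avoids at least three vertices. Let $S$ be the set of all vertices outside $F$. Next take an edge with exactly one end in $S$, and write it too as an intersection of $d-1$ facets. None of them is $F$, so each avoids at most one vertex of $S$. Hence $|S|-1\le d-1$, and we have $3\le|S|\le d$.

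By (P3), $S$ contains two adjacent vertices $v$ and $w$. By \eqref{eq:mu}, one of them, say $v$, is nonsimple. Let $G$ be a facet that contains $w$ and avoids $v$. Then $G\ne F$, so $A=\{v\}$ and $b=|S|-1\ge2$, while $c\ge d+2-|S|\ge2$ by \eqref{eq:abc}. According to Proposition~\ref{prop:pair}(i) and (iii), $B$ is a simple clique of $G$, and every edge at a vertex of $B$ either lies in $G$ or ends at $v$. So the vertices of $B$ have at most $d$ neighbours each, and $B$ is a simple clique of $P$. This contradicts \eqref{eq:mu}.

\smallskip
\textit{Case $\mu=2$.} Choose $F$ and $G$ with $a=2$ and $f_0(F)\le f_0(G)$, and apply Proposition~\ref{prop:pair}. By part (ii), $c=1$ or $b=1$. If $c=1$, then $F$ is a simplex. If $b=1$, then $G$ is a pyramid whose apex is simple in $G$, so $f_0(G)=d$, and again $F$ is a simplex.

Thus $\binom d2$ edges lie in $F$, and $2d-1$ edges meet the simple clique $A$. By part (iii), all other edges are edges of $G$ meeting $B$, and by part (i) there are $(d-1)+\cdots+(d-b)\le\binom d2$ of these. The degrees of the vertices therefore add up to
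\[2f_1(P)\le2(d^2+d-1)=d(2d+1)+(d-2),\]
so at most $d-2$ vertices are nonsimple. Among the $2d-1$ or more vertices outside $A$, at least $d+1\ge5$ are then simple in $P$. Three of them lie in $F$, or three lie in $B$. In either event these three form a simple clique of $P$, contradicting \eqref{eq:mu}.

\smallskip
\textit{Case $\mu\ge3$.} Choose $F$ and $G$ with $a=\mu$. By Proposition~\ref{prop:pair}(ii), $A$ is a simple clique and $b=c=1$, so \eqref{eq:abc} gives $a=f_0(P)-d-1\ge d$. A simple clique with more than $d$ vertices would have no edge leaving it, contrary to (P3). Hence $a=d$ and $f_0(P)=2d+1$. By Lemma~\ref{lem:clique} and Proposition~\ref{prop:pair}(iv), $P$ has exactly $d+3$ facets. Lemma~\ref{lem:recognise} now shows that $P$ is a pentasm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PY}]
Part (i) is Lemma~\ref{lem:three}. Let $d\ge4$, and let $P$ minimise $f_k$ among the $d$-polytopes with $2d+1$ vertices, so that $f_k(P)\le f_k(Pm(d))$. If $P$ is not a pentasm, then Theorem~\ref{thm:main} leaves it at most $d+2$ facets; it has exactly $d+2$, since it is not a simplex. By Proposition~\ref{prop:dplus2}, $P$ is a $(d-r-s)$-fold pyramid over $\Delta(r,s)$, where $rs=d$. Finally, $r+s\le d=rs$ forces $r,s\ge2$, so this alternative arises only for composite $d$. This proves (ii) and (iii).
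\end{proof}

\end{document}
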